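\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\aS}{\widetilde S}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\id}{id}

\title{A categorical construction of affine higher Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher Bruhat orders form a sequence of posets that starts with the weak order on a symmetric group, and in which each term is built from the maximal chains of the previous one. Elias and Hothem asked for such a sequence starting with an arbitrary interval $[\id,w]$ of an affine symmetric group. We construct one for every $w$, using an $\omega$-category assembled from strong Steiner $\omega$-categories. We also disprove a conjecture of Billey, Chau and Liu about their candidate for these orders: their posets are not in general described by consistent sets. We show that these posets do always have a least and a greatest element.
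\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The maximal chains of the weak order on the symmetric group $S_n$ are the reduced words of the longest element. Their commutation classes form a new poset, ordered by braid moves. Manin and Schechtman \cite{MS} discovered that this process can be repeated indefinitely. It yields the \emph{higher Bruhat orders} $B(n,k)$, which are graded posets with a least and a greatest element. The commutation classes of maximal chains of $B(n,k)$ are the elements of $B(n,k+1)$.

These posets have two further descriptions. Ziegler \cite{Zi} identified their elements with \emph{consistent sets}, which are defined by a local condition and without recursion. Kapranov and Voevodsky \cite{KV} interpreted them in terms of the cells of the free $\omega$-category on the $n$-cube.

Oriented braid moves also govern rewriting in Hecke-type algebras, where affine symmetric groups occur alongside finite ones \cite{El}. Hothem \cite{Ho} extended the higher Bruhat orders to intervals $[\id,w]$ of $S_n$. The problem of extending them to all intervals $[\id,w]$ of the affine symmetric group $\aS_n$ is due to Elias and Hothem; see \cite[Problem~1.1]{BCL1}. The closest work is that of Billey, Chau and Liu \cite{BCL1,BCL2}. They define posets $B_w(n,k)$ for $w\in\aS_n$, and prove analogs of the theorems of Manin--Schechtman and Ziegler when $w$ lies in $S_n$ and when $k=2$. The latter case settles a conjecture of Elias. They conjecture that these analogs hold for all $w$ and $k$.

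We solve the problem of Elias and Hothem in every dimension. The following statement is Theorem~\ref{thm:main}, and its terminology is recalled in Section~\ref{sec:rec}.

\begin{thmA}
To each $w\in\aS_n$ and $k\ge1$ is associated a poset $\cH_k(w)$ of sets of $(k+1)$-inversions of $w$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item It is graded by cardinality. The empty set is its least element, and the set of all $(k+1)$-inversions is its greatest element.
\item Its maximal chains are admissible orders, and their commutation classes are the elements of $\cH_{k+1}(w)$. Every cover relation of $\cH_{k+1}(w)$ is a packet flip between two such chains.
\item The poset $\cH_1(w)$ is $[\id,w]$, and $\cH_2(w)$ is the poset of commutation classes of reduced words of $w$. For the longest element of $S_n$ one recovers $B(n,k)$.
\end{enumerate}
\end{thmA}

Ziegler's theorem has no such extension, and the conjecture of Billey, Chau and Liu is false. Its prediction about the extremal elements of $B_w(n,k)$ is nevertheless correct. The next statement combines Theorems~\ref{thm:counter} and~\ref{thm:bounded}.

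\begin{thmB}
For all $w\in\aS_n$ and $k\ge2$, the poset $B_w(n,k)$ has a least and a greatest element. There is an element $w\in\aS_8$ for which $B_w(8,3)$ has $15$ elements, whereas there are $16$ consistent sets of $4$-inversions.
\end{thmB}

Our starting point is the comparison made by Ara, Gagna, Ozornova and Rovelli \cite{AGOR}, building on Steiner \cite{St}. A cell can be described categorically, as a composite of generators, or linearly, as a table of positive chains. The two descriptions agree when the generators of all dimensions fit into one loop-free order. The cubical complex of an affine permutation is wrapped around a cylinder, so it has loops. We therefore use composites to \emph{define} our posets, and apply the comparison inside a single period, where loop-freeness does hold. The main step is to find a chain homotopy that removes one inversion from $w$ and acts on each generator within one period. Moving an extreme letter is a familiar device in the finite theory \cite{MS,Zi}. The use of chain homotopies to produce extremal cells comes from the work of Ara and Maltsiniotis on orientals \cite{AM15}.

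Section~\ref{sec:rec} collects the background. Section~\ref{sec:cat} constructs the posets and ends with Theorem~A. Section~\ref{sec:bcl} proves Theorem~B.

\section{Recollection of admissible orders and Steiner complexes}\label{sec:rec}

We fix $n\ge2$. For a finite set $X\subset\Z$ and $y\in\Z$, we abbreviate $X\cup\{y\}$ to $Xy$, and we let $N(X,y)$ be the number of elements of $X$ greater than $y$. We put $\chi(P)=1$ if the statement $P$ holds, and $\chi(P)=0$ otherwise. A \emph{translation} is always by a multiple of $n$.

\subsection{Affine permutations}

The group $\aS_n$ consists of the bijections $w\colon\Z\to\Z$ such that $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. We write $w=[w(1),\dots,w(n)]$, and we regard $w$ as the word $\cdots w(0)w(1)w(2)\cdots$. A bijection satisfying the first condition has the same word, up to reindexing, as a unique element of $\aS_n$.

\begin{notn}
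Fix $w\in\aS_n$. For integers $a<b$, write $a\lhd b$ if $b$ occurs before $a$ in $w$, and $a\prec b$ otherwise. Both relations are translation-invariant strict partial orders, and $a\prec a+n$.
\end{notn}

\begin{defn}[\cite{BCL1}]
A \emph{$k$-inversion} is a set $X=\{x_1\lhd\dots\lhd x_k\}$. The finite set of $k$-inversions modulo translation is denoted by $\Inv_k(w)$. The \emph{packet} $P(Z)$ of a $(k+1)$-inversion $Z$ consists of the sets $Z^i=Z\setminus\{z_i\}$. Its \emph{lexicographic} order is $Z^{k+1},\dots,Z^1$, and the reverse order is \emph{antilexicographic}.
\end{defn}

The elements of an inversion are distinct modulo $n$, so the members of a packet are distinct in $\Inv_k(w)$. We identify subsets of $\Inv_k(w)$ with translation-invariant sets of $k$-inversions. In the \emph{weak order}, $v\le w$ means $\Inv_2(v)\subseteq\Inv_2(w)$. Its cover relations exchange two adjacent letters that are in increasing order, together with their translates \cite{BB}.

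\begin{rmk}\label{rmk:dual}
Define $w^\dagger\in\aS_n$ by $(w^\dagger)^{-1}(a)=-w(-a)$, and put $\theta(a)=-w^{-1}(a)$. The bijection $\theta$ carries the orders $\lhd$ and $\prec$ of $w$ to the orders $\lhd$ and $\succ$ of $w^\dagger$, and $\theta(a+n)=\theta(a)-n$.
\end{rmk}

\subsection{Admissible orders}

The following arrows generate the \emph{permanent poset} of \cite{BCL1}.

\begin{defn}
Let $X$ and $X'$ be $k$-inversions. There is a \emph{permanent arrow} $X\to X'$ of \emph{index} $i$ in each of the following cases.
\begin{itemize}
\item[(Q)] They differ only in their $i$-th elements, with $x_i\prec x'_i$ if $k-i$ is even, and $x'_i\prec x_i$ if $k-i$ is odd.
\item[(C)] We have $1\le i<k$, and $X'$ results from adding $(-1)^{k-i}n$ to $x_1,\dots,x_i$.
\end{itemize}
Given a set $R$ of $(k+1)$-inversions, the \emph{$R$-arrows} are the permanent arrows together with the following ones.
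\begin{itemize}
\item[(P)] For each $(k+1)$-inversion $Z$ and each $i<j$, there is an arrow $Z^i\to Z^j$ if $Z\in R$, and an arrow $Z^j\to Z^i$ otherwise.
\end{itemize}
\end{defn}

Two distinct $k$-inversions $Lx$ and $Ly$ are joined by exactly one arrow of type (Q) or (P). We call it an arrow \emph{along} $L$. Modulo translation, an arrow of type (C) and index $k-1$ is also of type (Q).

\begin{defn}[\cite{MS,BCL1}]
Let $k\ge2$. A total order $\rho$ on $\Inv_k(w)$ is \emph{admissible} if it increases along permanent arrows and is lexicographic or antilexicographic on each packet. Its \emph{reversal set} $\Rev\rho\subseteq\Inv_{k+1}(w)$ consists of the $Z$ whose packet is antilexicographic. A \emph{commutation} exchanges two adjacent elements that are not joined by a $(\Rev\rho)$-arrow. A \emph{packet flip} reverses a packet that occurs consecutively in lexicographic order. The poset $B_w(n,k)$ is the set of commutation classes of admissible orders, with the order generated by packet flips.
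\end{defn}

The admissible orders with reversal set $R$ are the linear extensions of the $R$-arrows. Two admissible orders are therefore commutation equivalent exactly when they have the same reversal set. Two members of a packet are joined by no arrow other than the one coming from that packet. Thus flipping $P(Z)$ preserves admissibility and adds $Z$ to the reversal set.

The next fact is part of the theory in \cite{BCL1}. We include its short proof.

\begin{lem}\label{lem:ideal}
Let $\rho$ be admissible, and let $Y'\to Y$ be a permanent arrow of $(k+1)$-inversions. If $Y\in\Rev\rho$, then $Y'\in\Rev\rho$.
\end{lem}

\begin{proof}
Deleting the first elements gives an equality or a permanent arrow $(Y')^1\to Y^1$. Deleting the last elements gives an equality modulo translation or a permanent arrow $Y^{k+1}\to(Y')^{k+1}$. Hence
$(Y')^1\le_\rho Y^1<_\rho Y^{k+1}\le_\rho(Y')^{k+1}$.
\end{proof}

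A subset of $\Inv_k(w)$ is \emph{consistent} if it is closed under predecessors for permanent arrows and meets each packet in an initial or final segment of the lexicographic order. Consistent sets form a poset $C_w(n,k)$, whose order is generated by adding one element at a time. The conjecture of Billey, Chau and Liu \cite[\S1]{BCL1} asserts in particular that $\Rev$ is an isomorphism $B_w(n,k)\cong C_w(n,k+1)$, and that this poset has a least and a greatest element.

\subsection{Steiner's tables}

All $\omega$-categories are strict. We write $d_p^-$ and $d_p^+$ for the $p$-source and $p$-target, and $x*_py$ for the composite defined when $d_p^-x=d_p^+y$. Operations with lower index are performed first.

A chain complex $Q$ determines an $\omega$-category $\mu Q$ \cite[\S2]{St}. Its $m$-cells are the \emph{tables} $(x_p^-,x_p^+)_{0\le p\le m}$ with $x_p^\pm\in Q_p$, such that $\partial x_p^\pm=x_{p-1}^+-x_{p-1}^-$ for $p>0$ and $x_m^-=x_m^+$. We call $x_m^\pm$ the \emph{top entry}. Sources and targets are given by truncation, identities by appending zeros, and composition by $x*_py=x+y-d_p^-x$.

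Suppose that $Q$ is augmented and has a distinguished basis. Then $\nu Q\subseteq\mu Q$ consists of the tables with non-negative coefficients whose entries of degree $0$ have augmentation $1$. The \emph{atom} of a basis element is the table of the iterated negative and positive parts of its boundary. We say that $Q$ is a \emph{strong Steiner complex} if all atoms lie in $\nu Q$, and some partial order on the basis puts each element above the negative terms and below the positive terms of its boundary.

\begin{thm}[{\cite[\S\S5--6]{St}, \cite{AGOR}}]\label{thm:steiner}
If $Q$ is a strong Steiner complex, then $\nu Q$ is freely generated by its atoms, which form a strongly loop-free polygraphic generating set. In particular, the atoms composition-generate $\nu Q$: every cell is obtained from them by identities and composites.
\end{thm}

\begin{rmk}\label{rmk:whisker}
We use two standard consequences of the interchange law, for an $\omega$-category composition-generated by a set $E$. First, each hom-$\omega$-category is composition-generated by its objects and the cells $b*_0e*_0a$, where $a,b$ are $1$-cells and $e\in E$ has dimension at least $2$. Second, for $m\ge1$, every non-identity $m$-cell is a $*_{m-1}$-composite of \emph{whiskered generators}
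\[
b_{m-1}*_{m-2}\bigl(\cdots(b_1*_0e*_0a_1)\cdots\bigr)*_{m-2}a_{m-1},
\]
where $e\in E$ is an $m$-cell and $a_i,b_i$ are $i$-cells.
\end{rmk}

\begin{ex}[{\cite[Example~3.10]{St}}]\label{ex:cube}
Let $\Omega\subset\Z$ be finite. A \emph{face} of the cube on $\Omega$ is a pair $(I,X)$ of disjoint subsets of $\Omega$. The \emph{state} of $y$ in this face is $1$ if $y\in I$, is $\star$ if $y\in X$, and is $0$ otherwise. For $X=\{x_1<\dots<x_k\}$, put
\begin{equation}\label{eq:boundary}
\partial(I,X)=\sum_{i=1}^k(-1)^{k-i}\bigl((I\cup\{x_i\},X^i)-(I,X^i)\bigr).
\end{equation}
This complex is a tensor product of intervals, with the factors listed in decreasing order.

The faces are totally ordered as follows. For $c\ne c'$, let $y$ be the largest integer whose states in $c$ and $c'$ differ. Order the states by $0<\star<1$ if an even number of integers above $y$ have state $\star$, and by $1<\star<0$ otherwise. Then $c\sqsubset c'$ means that the state of $y$ is smaller in $c$.

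With this order the cube is a strong Steiner complex, as is each subcomplex spanned by faces. The $1$-source of the atom of $(I,X)$ is the path that adds the elements of $X$ to $I$ in increasing order. Its $1$-target adds them in decreasing order.
\end{ex}

\subsection{Homotopies}

The following formulas express the fact that a chain homotopy induces an oplax transformation.

\begin{prop}[{\cite[Appendix~B]{AM15}, \cite[\S1.9, Appendix~B]{AM20}}]\label{prop:oplax}
Let $h\colon Q\to Q$ be a homomorphism of degree $1$, and put $f=\id+\partial h+h\partial$. For an $m$-cell $x$ of $\mu Q$, let $\alpha_x$ be the table with top entry $hx_m^\pm$ and
\[
(\alpha_x)_p^-=x_p^-+hx_{p-1}^+,\qquad(\alpha_x)_p^+=fx_p^++hx_{p-1}^-\qquad(0\le p\le m),
\]
where $x_{-1}^\pm=0$. Then $\alpha_x$ is an $(m+1)$-cell
\begin{equation}\label{eq:alpha}
\alpha_{d_{m-1}^+x}*_{m-1}\dots*_1\alpha_{d_0^+x}*_0x\longrightarrow
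fx*_0\alpha_{d_0^-x}*_1\dots*_{m-1}\alpha_{d_{m-1}^-x}.
\end{equation}
The assignment $\alpha$ sends identities to identities, and
\begin{equation}\label{eq:comp}
\begin{split}
\alpha_{x*_py}={}&\bigl(fd_{p+1}^+x*_0\alpha_{d_0^-y}*_1\dots*_{p-1}\alpha_{d_{p-1}^-y}*_p\alpha_y\bigr)\\
&*_{p+1}\bigl(\alpha_x*_p\alpha_{d_{p-1}^+x}*_{p-1}\dots*_1\alpha_{d_0^+x}*_0d_{p+1}^-y\bigr).
\end{split}
\end{equation}
\end{prop}

\section{A categorical approach to affine higher Bruhat orders}\label{sec:cat}

In this section we attach an $\omega$-category to $w\in\aS_n$, and find the posets of Theorem~A among its iterated homs.

\subsection{The \texorpdfstring{$\omega$}{omega}-category of an affine permutation}

\begin{defn}
A \emph{cut} is a subset of $\Z$ that is downward closed for $\prec$, contains all sufficiently small integers, and omits all sufficiently large ones. A \emph{cube} of \emph{type} $X$ is a pair $(I,X)$ of disjoint sets, with $X$ finite, such that $I\cup Y$ is a cut for each $Y\subseteq X$. Let $K(w)$ be the chain complex whose basis is the set of cubes modulo translation, graded by $|X|$, with differential \eqref{eq:boundary}.
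\end{defn}

The type of a cube is an inversion. We have $v\le w$ exactly when all initial segments of the word $v$ are cuts. In this case $v$ determines, and is determined by, the $1$-cycle
\[
[v]=\sum_{i=1}^n\bigl(\{v(j):j<i\},\{v(i)\}\bigr)\in K(w)_1.
\]
These positive cycles show that $K(w)$ is never a strong Steiner complex.

\begin{notn}
Apply $\mu$ to the complex
\[
\cdots\to K(w)_3\to K(w)_2\to\ker\bigl(K(w)_1\to K(w)_0\bigr),
\]
with the last term in degree $0$. Let $\cN(w)$ be the sub-$\omega$-category of tables with non-negative coefficients whose lowest entries have the form $[v]$ with $v\le w$. The top entry of a $(k-1)$-cell of $\cN(w)$ is thus a sum of $k$-dimensional cubes.
\end{notn}

For a cut $I$, the set $(I+n)\setminus I$ has one element in each residue class. The cubes $(J,X)$ with $I\subseteq J$ and $J\cup X\subseteq I+n$ span a subcomplex $Q_I$ of the cube on this set. We call $Q_I$ a \emph{window}. It is a strong Steiner complex.

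A path from $I$ to $I+n$ in $Q_I$ extends periodically to a word $v\le w$. Discarding degree $0$ and projecting to $K(w)$ therefore defines an $\omega$-functor
\[
\operatorname{Hom}_{\nu Q_I}(I,I+n)\longrightarrow\cN(w).
\]
We call the cells in its image \emph{local} to $Q_I$.

\begin{defn}
The $\omega$-category $\cC(w)$ is the sub-$\omega$-category of $\cN(w)$ generated by the local cells of all windows.
\end{defn}

\begin{ex}
Let $v\le w$. Let $Z$ be an inversion of $w$, with $|Z|\ge2$, whose elements occur in $v$ consecutively and in increasing order. If $J$ is the set of letters before this block, then $(J,Z)$ is a cube. Its atom, with the entries of degree $1$ completed by the remaining edges of $[v]$, gives a cell of $\cN(w)$ of dimension $|Z|-1$. We call this cell a \emph{move}. It is local to $Q_I$ whenever $I$ is an initial segment of $v$ that splits no translate of the block.

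For $|Z|=2$, a move is a cover relation of the weak order. For $|Z|=3$, it is a braid move.
\end{ex}

Call a whiskered move an \emph{elementary} cell. Its top entry is a single cube. Applying Theorem~\ref{thm:steiner} to each window, and then Remark~\ref{rmk:whisker}, gives the following.

\begin{lem}\label{lem:generate}
The objects and moves composition-generate $\cC(w)$. For $m\ge1$, each non-identity $m$-cell of $\cC(w)$ is a $*_{m-1}$-composite of elementary cells.
\end{lem}

\subsection{Reversal sets of cells}

We next explain how the top entry of a cell records a reversal set.

\begin{notn}
Let $R$ be a set of $(k+1)$-inversions, and let $X$ be a $k$-inversion. Define $I_R(X)\subseteq\Z\setminus X$ as follows. If $Xy$ is not an inversion, then $y\in I_R(X)$ exactly when $y\prec x$ for some $x\in X$. If $Xy$ is an inversion, then
\begin{equation}\label{eq:state}
\chi(y\in I_R(X))\equiv\chi(Xy\in R)+N(X,y)\pmod2.
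\end{equation}
If $R\subseteq\Inv_{k+1}(w)$ and all pairs $(I_R(X),X)$ are cubes, put
\[
q(R)=\sum_{X\in\Inv_k(w)}(I_R(X),X).
\]
\end{notn}

The first of these two rules holds in every cube of type $X$. The second shows that $q(R)$ determines $R$. For example, $[v]=q(\Inv_2(v))$.

\begin{lem}\label{lem:flip}
Let $k\ge1$, and let $(I,Z)$ be a cube of dimension $k+1$. If $q(R')-q(R)=\partial(I,Z)$, then $Z\notin R$ and $R'=R\cup\{Z\}$.
\end{lem}

\begin{proof}
The facets of $(I,Z)$ are distinct in $K(w)$. So $q(R')$ arises from $q(R)$ by replacing the negative facet of type $Z^i$ with the positive one, for each $i$. This changes only the state of $z_i$ in the cube of type $Z^i$. In the negative facet, that state is $1$ exactly when $N(Z^i,z_i)$ is odd. The claim follows from \eqref{eq:state}.
\end{proof}

\begin{lem}\label{lem:packet}
Let $k\ge1$ and $\emptyset=R_0\subset\dots\subset R_m=\Inv_{k+1}(w)$. Suppose that $q(R_l)-q(R_{l-1})=\partial c_l$ for cubes $c_1,\dots,c_m$. Let $\rho$ be the order in which the elements of $\Inv_{k+1}(w)$ are added. Then $\rho$ is lexicographic or antilexicographic on each packet, and $\sum_lc_l=q(\Rev\rho)$.
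\end{lem}

\begin{proof}
By Lemma~\ref{lem:flip}, there is exactly one cube $(I(Z),Z)$ of each type $Z$ among the $c_l$. Let $Y$ be a $(k+2)$-inversion, and put
\[
\varepsilon_i=\chi(y_i\in I(Y^i))+N(Y^i,y_i)\in\Z/2.
\]
Suppose that $Y^i$ is added at step $l$. For $j\ne i$, the cube $c_l$ has a facet of type $Y^i\cap Y^j$ in $q(R_{l-1})$. The state of $y_i$ is the same in $c_l$ and in this facet. So \eqref{eq:state} gives
\[
\varepsilon_i=\chi(Y^j<_\rho Y^i)+\chi(j>i).
\]
For $i<j$ it follows that $\varepsilon_i=\chi(Y^i<_\rho Y^j)=\varepsilon_j$. Hence either all $\varepsilon_i$ vanish and $P(Y)$ is lexicographic, or all equal $1$ and $P(Y)$ is antilexicographic. This proves both assertions.
\end{proof}

\subsection{Removing an inversion}\label{sec:remove}

Suppose that $w\ne\id$.

\begin{lem}\label{lem:pair}
There are integers $s\lhd t$ such that $t=s+1$ and $t$ is maximal for $\lhd$. For such a pair, $y>t$ implies $t\prec y$, and $y\prec t$ implies $y\prec s$.
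\end{lem}

\begin{proof}
Choose an integer $a$ that is not maximal for $\lhd$. Let $t$ be the letter greater than $a$ that occurs first in $w$. Then $t$ occurs before every other letter $\ge a$, including $t-1$. This gives the pair.

The first implication restates maximality. If $y\prec t$, then $y<s$ and $y$ occurs before $t$, hence before $s$.
\end{proof}

Fix such a pair. Let $w'$ be obtained from the word $w$ by exchanging the values $s+jn$ and $t+jn$ for all $j$. Transport its two orders back along this exchange. They then agree with those of $w$, except that $s+jn\lhd t+jn$ is replaced by $t+jn\prec s+jn$.

With this convention, the inversions of $w'$ are the inversions of $w$ that contain no translate of $\{s,t\}$. We have $K(w')\subseteq K(w)$ and $\cC(w')\subseteq\cC(w)$.

Call a cube \emph{centered} if $t-n$ has state $1$ and every $y>t$ has state $0$. Facets of centered cubes are centered. Each cube has a unique translate $(I,X)$ with $t-n\in I$ and $t\notin I$, and this translate is centered by Lemma~\ref{lem:pair}.

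We write a centered cube as $\tau\otimes\sigma\otimes c$, where $\tau$ and $\sigma$ are the states of $t$ and $s$, and $c$ lists the states of the smaller integers. If $0\otimes\sigma\otimes c$ is a cube and $\sigma\ne0$, then every $y\prec t$ has state $1$, again by Lemma~\ref{lem:pair}. In that case $\star\otimes\sigma\otimes c$ is a cube as well.

\begin{defn}
Let $h$ be the translation-equivariant operator on cubes given by
\[
h(\tau\otimes\sigma\otimes c)=
\begin{cases}
\star\otimes\sigma\otimes c&\text{if $\tau=0$ and $\sigma\ne0$,}\\
0&\text{otherwise,}
\end{cases}
\]
and put $f=\id+\partial h+h\partial$.
\end{defn}

This is well defined. Indeed, if two distinct centered cubes are translates, then one has $\tau=1$ and the other has $\tau=\sigma=0$. From \eqref{eq:boundary} we find that $f$ fixes the centered cubes with $\tau=1$ or $\sigma=0$, and that
\begin{equation}\label{eq:f}
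\begin{aligned}
f(0\otimes1\otimes c)&=1\otimes1\otimes c,&\qquad f(\star\otimes1\otimes c)&=0,\\
f(0\otimes\star\otimes c)&=1\otimes\star\otimes c+\star\otimes0\otimes c,& f(\star\otimes\star\otimes c)&=0.
\end{aligned}
\end{equation}
Thus $f$ and $h$ preserve non-negative coefficients, and $f$ takes values in $K(w')$. They restrict to the complex defining $\cN(w)$, so Proposition~\ref{prop:oplax} provides tables $\alpha_x$. The essential point is that these tables are composites of moves.

\begin{prop}\label{prop:closure}
If $x$ is a cell of $\cC(w)$, then $fx$ lies in $\cC(w')$ and $\alpha_x$ lies in $\cC(w)$.
\end{prop}

\begin{proof}
First let $x$ be an object $v$, or a move given by a block $Z$ of a word $v$. Let $I$ be the initial segment of $v$ ending with $t-n$, so that $I+n$ ends with $t$. Since $t$ is maximal for $\lhd$, a translate of $t$ can occur in $Z$ only as its last letter. Hence $I$ splits no translate of $Z$, and $x$ is local to $Q_I$.

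Every letter $y>t$ occurs after $t$ in $v$, so all cubes of $Q_I$ are centered. As $t\in I+n$, the operators $h$ and $f$ preserve $Q_I$. The vertex $I+n$ has $\tau=1$. The vertex $I$ has $\sigma=0$, because $t-n\prec s$. Both vertices are therefore fixed by $f$ and killed by $h$.

It follows that the formulas for $fx$ and $\alpha_x$, applied to a lift of $x$ to $Q_I$, give cells of $\operatorname{Hom}_{\nu Q_I}(I,I+n)$. So $\alpha_x$ is local for $w$, and $fx$ is local for $w'$. The same argument applies to all iterated sources and targets of $x$, since they are local to the same window.

Now consider the cells of $\cC(w)$ that satisfy the conclusion together with all their iterated sources and targets. By functoriality of $f$ and by \eqref{eq:comp}, they are closed under identities and composition. We conclude by Lemma~\ref{lem:generate}.
\end{proof}

\subsection{The affine higher Bruhat orders}

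\begin{defn}
Let $\cH_1(w)$ be the set of objects of $\cC(w)$. Given a set $\cH_k(w)$ of parallel $(k-1)$-cells, write $x\le y$ if there is a $k$-cell $x\to y$ in $\cC(w)$. If this makes $\cH_k(w)$ a poset with least element $\hat0_k$ and greatest element $\hat1_k$, let $\cH_{k+1}(w)$ be the set of $k$-cells $\hat0_k\to\hat1_k$ of $\cC(w)$.
\end{defn}

We now show that this recursion never stops.

\begin{prop}\label{prop:tower}
For all $k\ge1$ and $w\in\aS_n$, the set $\cH_k(w)$ is defined and has the following properties.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item The top entry of $x\in\cH_k(w)$ is $q(\Rev x)$ for a subset $\Rev x$ of $\Inv_{k+1}(w)$, which determines $x$. The relation $\le$ is a partial order. Its covers are the elementary cells, and each adds one element to $\Rev x$.
\item There are least and greatest elements, with $\Rev\hat0_k=\emptyset$ and $\Rev\hat1_k=\Inv_{k+1}(w)$.
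\item If $w\ne\id$, then $f$ sends $\hat0_k$ and $\hat1_k$ to the least and greatest elements of $\cH_k(w')$, and $\alpha_{\hat1_k}$ is an identity.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $k$. By Lemma~\ref{lem:generate} we have $\cH_1(w)=[\id,w]$, which gives (a) and (b) for $k=1$.

Let $k\ge2$. The set $\cH_k(w)$ is defined and non-empty, by (b) for $k-1$. Each of its elements is the composite of a maximal chain of $\cH_{k-1}(w)$. So Lemma~\ref{lem:packet} gives the first assertion of (a). The others follow from Lemmas~\ref{lem:generate} and~\ref{lem:flip}.

We construct the greatest element by a second induction, on $|\Inv_2(w)|$. For $w=\id$ the poset has one element. Otherwise, let $x\in\cH_k(w)$. By Proposition~\ref{prop:closure} and (c) in lower dimensions, $fx$ belongs to $\cH_k(w')$, and \eqref{eq:alpha} is a cell
\[
\alpha_x\colon x\longrightarrow W(fx)
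\]
of $\cC(w)$, where
\[
W(y)=y*_0\alpha_{\hat0_1}*_1\dots*_{k-2}\alpha_{\hat0_{k-1}}.
\]
Every $y\in\cH_k(w')$ is parallel to $fx$. Hence $W(y)$ is defined and parallel to $x$. Whiskering also applies to $k$-cells, so $W\colon\cH_k(w')\to\cH_k(w)$ is monotone. If $y$ is the greatest element of $\cH_k(w')$, we obtain
\[
x\le W(fx)\le W(y).
\]
Thus $W(y)$ is the greatest element of $\cH_k(w)$.

The top entry of $W(y)$ contains all cubes of the top entry of $y$. By \eqref{eq:state}, its reversal set contains $\Inv_{k+1}(w')$. Each remaining $(k+1)$-inversion is a translate of one of the form $Mst$. The cube of type $Ms$ belongs to $K(w')$, so $t$ has state $1$ in it. By \eqref{eq:state} again, $Mst\in\Rev W(y)$.

For the least element, we use Remark~\ref{rmk:dual}. The assignment
\[
(I,X)\longmapsto\bigl(\theta(\Z\setminus(I\cup X)),\theta(X)\bigr)
\]
is a bijection from the cubes of $w$ to those of $w^\dagger$. It changes the sign of $\partial$, and sends windows to windows while exchanging their ends. It therefore identifies $\cC(w^\dagger)$ with the dual of $\cC(w)$ in which all cells are reversed. This gives $\cH_k(w^\dagger)\cong\cH_k(w)^{\mathrm{op}}$, and reversal sets are complemented by \eqref{eq:state}. The greatest element for $w^\dagger$ yields the required least element for $w$. This proves (b).

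We finally prove (c), for any $k\ge1$. We already know that $f$ maps $\cH_k(w)$ to $\cH_k(w')$. Suppose that a cube $(I,X)$ of the top entry of $\hat1_k$ had the form $0\otimes\sigma\otimes c$ with $\sigma\ne0$. Then $Xt$ would be an inversion with largest element $t$, and \eqref{eq:state} would give $t\in I$, which is absurd. So $h$ kills this top entry, and $\alpha_{\hat1_k}$ is an identity. Moreover, $f$ fixes or kills each of its cubes, whence $\Rev f\hat1_k=\Inv_{k+1}(w')$.

Suppose next that $Xy\in\Rev f\hat0_k$, with $y$ its largest element. Then $X$ contains no translate of $t$. After a translation, the cube $(I_\emptyset(X),X)$ therefore has the form $0\otimes\sigma\otimes c$. The state of $y$ is $0$ in this cube, but is $1$ in the cube of type $X$ of $f\hat0_k$. By \eqref{eq:f}, this forces $y=t$ and $\sigma\ne0$. Since $Xt$ is an inversion of $w'$, we have $s\notin X$, so $s\in I_\emptyset(X)$. This contradicts the definition of $I_\emptyset(X)$, because $s$ is greater than every element of $X$. Hence $\Rev f\hat0_k=\emptyset$.
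\end{proof}

We can now assemble the affine form of the theorem of Manin and Schechtman.

\begin{thm}\label{thm:main}
Let $w\in\aS_n$ and $k\ge1$, and identify the elements of $\cH_k(w)$ with their reversal sets.
\begin{enumerate}[leftmargin=*]
\item The poset $\cH_k(w)$ is graded by cardinality, with least element $\emptyset$ and greatest element $\Inv_{k+1}(w)$.
\item Each maximal chain of $\cH_k(w)$ lists $\Inv_{k+1}(w)$ in an admissible order. The map $\Rev$ is a bijection from the commutation classes of these orders to $\cH_{k+1}(w)$. Every cover relation of $\cH_{k+1}(w)$ is a packet flip between two of these orders.
\item We have $\cH_1(w)=[\id,w]$, and $\cH_2(w)$ is the poset of commutation classes of reduced words of $w$, ordered by braid moves. If $w$ is the longest element of $S_n$, then $\cH_k(w)=B(n,k)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is contained in Proposition~\ref{prop:tower}.

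For (2), note that $\Inv_2(v)$ is closed under permanent predecessors for every $v\le w$, because the word $v$ respects $\prec$. Suppose that all elements of $\cH_k(w)$ are closed in this sense. Then its maximal chains increase along permanent arrows. By Lemma~\ref{lem:packet} they are admissible, and the composite of a chain $\rho$ has reversal set $\Rev\rho$. This gives the stated bijection, and Lemma~\ref{lem:ideal} continues the induction.

A cover of $\cH_{k+1}(w)$ has the form $b*_{k-1}e*_{k-1}a$. Here $a$ and $b$ are $k$-cells, and $e$ is a move, say with block $Z$, whiskered by cells of dimension less than $k$. The top entries of $d_k^-e$ and $d_k^+e$ consist of one facet of each type in $P(Z)$. Decomposing $a$, $b$ and $d_k^\pm e$ into elementary cells gives two maximal chains of $\cH_k(w)$. They agree outside a segment in which both list $P(Z)$. By Lemma~\ref{lem:flip}, the first lists it lexicographically and the second antilexicographically.

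For (3), the maximal chains of $\cH_1(w)=[\id,w]$ are the reduced words of $w$. Two consecutive simple reflections commute exactly when the corresponding inversions share no residue, that is, when no arrow joins them. The elementary $2$-cells are the braid moves. This identifies $\cH_2(w)$.

Now let $w$ be the longest element of $S_n$. In positive degrees, $K(w)$ agrees with the window on $\{1,\dots,n\}$, so $\cC(w)=\cN(w)$. Let $k\ge2$, and suppose that $x,y\in\cH_k(w)$ satisfy $\Rev y=\Rev x\sqcup\{Z\}$. By \eqref{eq:state}, the difference of their top entries is
\[
\sum_{i=1}^{k+1}(-1)^{k+1-i}\bigl((I_i\cup\{z_i\},Z^i)-(I_i,Z^i)\bigr)
\]
for some cuts $I_i$ disjoint from $Z$. This difference is a cycle. Cancellation of the terms of type $Z^i\cap Z^j$ in its boundary forces $I_i=I_j$. It is therefore the boundary of a cube, and $x\le y$.

So for this $w$, every packet flip between maximal chains is a cover. The maximal chains of $B(n,k-1)$ are precisely the admissible orders on $k$-subsets \cite{MS}. Induction on $k$ now gives $\cH_k(w)=B(n,k)$.
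\end{proof}

\begin{rmk}
The covers of $\cH_k(w)$ are the packet flips induced by moves, each of which takes place within one period. For a general affine permutation and $k\ge3$, we do not assert that every packet flip between maximal chains is of this kind.
\end{rmk}

\section{A loop-free approach to admissible orders}\label{sec:bcl}

By Theorem~\ref{thm:main}, there is an injective monotone map $\cH_k(w)\to B_w(n,k)$ for $k\ge2$. In particular, admissible orders always exist. We now turn to the conjecture about $B_w(n,k)$ itself.

\subsection{A consistent set with a loop}

\begin{ex}\label{ex:counter}
Let $n=8$ and
\[
w=[-2,-3,8,7,2,1,12,11].
\]
Put $\ell_i=\{4i+1,4i+2\}$ and $r_i=\{4i+3,4i+4\}$. The $2$-inversions of $w$ are these pairs, together with the pairs formed by an element of $\ell_i$ and an element of $r_i\cup r_{i+1}$. There are no $5$-inversions. The set $\Inv_4(w)$ has the four elements
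\[
E_i=\ell_i\cup r_i,\qquad F_i=\ell_i\cup r_{i+1}\qquad(i\in\Z/2).
\]
\end{ex}

\begin{thm}\label{thm:counter}
For the permutation of Example~\ref{ex:counter}, all $16$ subsets of $\Inv_4(w)$ are consistent. The reversal sets occurring in $\cH_3(w)$, and also those occurring in $B_w(8,3)$, are the $15$ subsets other than $\{E_0,E_1\}$. In particular, $B_w(8,3)\not\cong C_w(8,4)$.
\end{thm}

\begin{proof}
No two $4$-inversions share three elements, and translating a proper non-empty initial part of one by $\pm8$ never gives another. So there are no permanent arrows between $4$-inversions. As $\Inv_5(w)$ is empty, every subset is consistent.

An admissible order with reversal set $\{E_0,E_1\}$ would satisfy
\[
\{1,2,3\}<\{1,2,7\}<\{2,7,8\}<\{5,7,8\}<\{5,6,7\}.
\]
The first and third inequalities come from (Q). The second holds because $P(F_0)$ is lexicographic, and the fourth because $P(E_1)$ is antilexicographic. Adding $4$ to all entries gives, in the same way, $\{5,6,7\}<\{9,10,11\}$. This is a contradiction, since $\{9,10,11\}$ is a translate of $\{1,2,3\}$.

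It remains to realize the other subsets by maximal chains of $\cH_2(w)$. Starting from the identity word, exchange the adjacent pairs $\ell_i$ and $r_i$, and then the adjacent pairs $\ell_i$ and $r_{i+1}$. We call these operations the crossings $E_i$ and $F_i$. Each uses four simple reflections. We obtain a reduced word of $w$ by also twisting each pair once, either before, between or after its two crossings.

A twist slides through a crossing by commutations and two braid moves, as in
\[
s_1\cdot s_2s_1s_3s_2=s_2s_1s_3s_2\cdot s_3.
\]
This is possible wherever the other twists are.

Start with the twists of the $\ell_i$ first and those of the $r_i$ last. This is the least element of $\cH_2(w)$. Slide the twist of $\ell_i$ forward through $E_i$ and then $F_i$. Slide the twist of $r_{i+1}$ backward through $F_i$ and then $E_{i+1}$. Every interleaving of these eight slides gives a maximal chain. A crossing belongs to its reversal set exactly when the $r$-twist passes through it before the $\ell$-twist.

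Prescribing the reversal set thus imposes eight precedence relations on the eight slides, and these orient an $8$-cycle. The orientation is cyclic only for $\{E_0,E_1\}$. In every other case, a linear extension gives the required chain.
\end{proof}

\begin{rmk}
Changing the permanent poset on $\Inv_4(w)$ cannot repair the conjecture. A poset with four elements has $16$ order ideals if it is discrete, and at most $12$ otherwise.
\end{rmk}

\subsection{Loop-freeness before passing to the quotient}

The loop above goes once around the cylinder. To control paths that stay in a finite set of integers, we use the order $\sqsubset$ of Example~\ref{ex:cube}.

Let $Lx$ and $Ly$ be distinct $k$-inversions. Checking the four cases $y\lhd x$, $x\lhd y$, $y\prec x$ and $x\prec y$ gives
\begin{equation}\label{eq:line}
\chi(y\in I_R(Lx))\equiv\chi(Ly\to Lx)+N(L,y)\pmod2,
\end{equation}
where the arrow is the $R$-arrow along $L$. If instead $Ly$ is not an inversion, then $y\in I_R(Lx)$ exactly when $y\prec l$ for some $l\in L$.

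\begin{lem}\label{lem:order}
Let $\Omega\subset\Z$ be finite, let $j\ge1$, and let $S$ be a set of $(j+1)$-inversions in $\Omega$. Considering only inversions contained in $\Omega$, assume that:
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item the $S$-arrows along each $(j-1)$-inversion are transitive;
\item $S$ is closed under predecessors for arrows of type \textup{(C)} and index less than $j$.
\end{enumerate}
Put $c_S(M)=(I_S(M)\cap\Omega,M)$. Then $c_S(M)\sqsubset c_S(M')$ for every $S$-arrow $M\to M'$ of $j$-inversions in $\Omega$.
\end{lem}

\begin{proof}
First consider the arrows along $L$. If $Ly$ is an inversion, then by (i) and \eqref{eq:line} the state of $y$ varies monotonically along them. It follows the order $0,\star,1$ when $N(L,y)$ is even, and the opposite order otherwise. All other states are constant. Above the largest integer whose state changes, the stars are precisely the elements of $L$. This proves the claim for such arrows.

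Now let $M\to M'$ have type (C) and index $i$, and put $a=\max(m_i,m_i')$. Above $a$, the two faces have the same stars, and at $a$ they differ. It suffices to show that each change of state at an integer $y\ge a$ goes in the required direction. There is no change if $y$ is equal or $\lhd$-incomparable to one of $m_{i+1},\dots,m_j$, so we exclude these $y$.

If $y>a$ and both $My$ and $M'y$ are inversions, then $M'y\to My$ has type (C) and index $i$. By (ii) we have $\chi(My\in S)\le\chi(M'y\in S)$, and \eqref{eq:state} gives the claim.

In the remaining cases, $\min(m_i,m'_i)\prec y\lhd m_{i+1}$, so there are $j-i$ stars above $y$. The state of $y$ is $0$ in $c_S(M)$ if $j-i$ is even, and is $0$ in $c_S(M')$ if $j-i$ is odd. Any change again has the required direction.
\end{proof}

\subsection{Extremal admissible orders}

Let $k\ge2$ and $w\ne\id$, and let $s$, $t$ and $w'$ be as in Section~\ref{sec:remove}. Fix an admissible order $\rho$ on $\Inv_k(w)$, with reversal set $R$.

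In this subsection, an \emph{arrow} between $k$-inversions means an $R$-arrow, where type (C) is restricted to indices at most $k-2$. Nothing is lost modulo translation. Arrows of type (C) now preserve the two largest elements. Since $\rho$ is a total order, the arrows along any given $L$ are transitive.

\begin{notn}
We consider three finite sets of $k$-inversions, \emph{not} taken modulo translation:
\begin{align*}
D&=\{Y: Yt\text{ is a $(k+1)$-inversion not in }R\},\\
U&=\{Y\in D: s\in Y\text{ or }Ys\in R\},\\
V&=\{Mt: s\in M\text{ or }Ms\in D\}.
\end{align*}
We also put $\Omega=\{y:y\lhd t\}$, a finite set with largest element $s$.
\end{notn}

\begin{lem}\label{lem:sets}
Let $Y'\to Y$ be an arrow.
\begin{enumerate}[leftmargin=*]
\item If $Y\in D$ and $Y'\subseteq\Omega$, then $Y'\in D$.
\item If $Y'\in U$ and $Y\in D$, then $Y\in U$.
\item If $Y\in V$ and $Y'\notin V$, then $Y'$ belongs to $U$ or has an arrow to an element of $U$.
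\end{enumerate}
Moreover, no two distinct elements of $U$ are translates.
\end{lem}

\begin{proof}
(1) For an arrow along $L$, we have $Y'\to Y\to Lt$, so $Y't\notin R$. For an arrow of type (C), apply Lemma~\ref{lem:ideal} to the permanent arrow $Yt\to Y't$.

(2) For an arrow of type (C), either both sets contain $s$, or Lemma~\ref{lem:ideal} applies to $Ys\to Y's$. Consider now an arrow along $L$, with $Y=Ly$. We may assume that $s\notin Y$. Then $Ls$ equals $Y'$ or has an arrow to it, so $Ls\to Ly$. As $y<s$, rule (Q) excludes $y\prec s$. Hence $y\lhd s$ and $Ys\in R$.

(3) Write $Y=Mt$. If $Y'=M't\to Mt$ has type (C), then either $s\in M'$, or (1) applies to $M's\to Ms$. In both cases $Y'\in V$.

Suppose next that the arrow is along a set $Lt$, with $Y'=Lyt$. If $s\in Ly$, then $Y'\in V$. Otherwise, $Y$ equals $Lst$ or has an arrow to it, so $Lyt\to Lst$. Rule (Q) excludes $y\prec s$. Hence $Lys\in D$, and again $Y'\in V$.

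The arrow must therefore be along $M$, say $Y'=My$. If $y$ and $t$ are $\lhd$-incomparable, then $y\prec t$, and so $y\prec s$. In this case $s\notin M$ and $Y'\to Ms\in U$. If $y\lhd t$, then $Y'\in D$. When $s\in Y'$, this gives $Y'\in U$. Otherwise $Ms\in U$, and either $Y'\to Ms$, or $Ms\to Y'$ and (2) applies.

Finally, suppose that $Y$ and $Y+mn$ lie in $U$, with $m>0$. Let $L=Y^k$ and $t'=t-mn$. Then $Ls\le_\rho Y<_\rho Lt'$. But $t'\prec s$ gives $Lt'\to Ls$, a contradiction.
\end{proof}

\begin{prop}\label{prop:convex}
Suppose that $U\ne\emptyset$. Let $X$ be its last element for $\rho$, and put $Z=Xt$. Then $P(Z)$ can be flipped in some order that is commutation equivalent to $\rho$.
\end{prop}

\begin{proof}
The packet $P(Z)$ is lexicographic, with first member $X$ and last member $Z^1$. We show that every directed path from $X$ to $Z^1$ in $\Inv_k(w)$ stays in $P(Z)$. The packet is then convex in the partial order generated by the arrows, so it is consecutive in some linear extension.

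Lift such a path to $Y_0\to\dots\to Y_m=Z^1$. We have $Z^1=X^1t\in V$, since either $s\in X^1$ or $X^1s\to X\to X^1t$. For $i>0$, the element $Y_i$ comes after all of $U$ in $\rho$. So Lemma~\ref{lem:sets}(3), applied backwards, shows that $Y_1,\dots,Y_m\in V$.

The set $Y_0$ is a translate of $X$, so it does not contain $t$. By Lemma~\ref{lem:sets}(3) and the choice of $X$, it lies in $U$. It therefore equals $X$, by the last assertion of that lemma. We can thus write $Y_i=M_it$ for $i>0$, with $M_i\subseteq\Omega$ and $M_1,M_m\subset X$. Comparing the definitions of the arrows shows that
\[
M_m\to\dots\to M_1
\]
is a path of $D$-arrows between $(k-1)$-inversions in $\Omega$.

We check that Lemma~\ref{lem:order} applies, with $j=k-1$, to both $D$ and $D'=D\setminus\{X\}$. By Lemma~\ref{lem:sets}(2), the element $X$ has no successor in $D$. Together with Lemma~\ref{lem:sets}(1), this gives condition (ii) for both sets. Condition (i) holds for $D$, because its arrows along $L$ are opposite to the $R$-arrows along $Lt$.

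Let $c=(I_R(X)\cap\Omega,X)$, let $M\in P(X)$, and let $y\in\Omega\setminus X$. If $My$ is an inversion, then $My\in D$ exactly when $My\to X$. By \eqref{eq:state} and \eqref{eq:line}, the state of $y$ is the same in $c_D(M)$ as in $c$. This also holds if $My$ is not an inversion. There are two consequences.

First, by \eqref{eq:line}, any two members of $P(X)$ are adjacent for the $D$-arrows along their intersection. Passing to $D'$ reverses only the arrows between these adjacent pairs, so condition (i) holds for $D'$.

Second, by \eqref{eq:state}, the faces $c_{D'}(M)$ and $c_D(M)$ are the negative and positive facets of $c$ of type $M$. Hence
\[
c_{D'}(M)\sqsubset c\sqsubset c_D(M).
\]
For $M\notin P(X)$, on the other hand, $c_D(M)=c_{D'}(M)$.

Suppose that our path contains a segment $M_b\to\dots\to M_a$, with $b\ge a+2$, whose only vertices in $P(X)$ are its ends. Its last arrow is also a $D'$-arrow. Lemma~\ref{lem:order} then gives
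\[
c\sqsubset c_D(M_b)\sqsubset\dots\sqsubset c_D(M_{a+1})=c_{D'}(M_{a+1})\sqsubset c_{D'}(M_a)\sqsubset c,
\]
which is impossible.
\end{proof}

\begin{thm}\label{thm:bounded}
For all $w\in\aS_n$ and $k\ge2$, the poset $B_w(n,k)$ is graded by the cardinality of the reversal set. It has a least and a greatest element, with reversal sets $\emptyset$ and $\Inv_{k+1}(w)$.
\end{thm}

\begin{proof}
The poset is non-empty, and each packet flip adds one element to the reversal set. We show by induction on $|\Inv_2(w)|$ that commutations and packet flips take any admissible order $\rho$ to one with full reversal set. The case $w=\id$ is trivial.

For $w\ne\id$, apply Proposition~\ref{prop:convex} repeatedly. The reversal set grows at each step, so we may assume that $U=\emptyset$. Then every $(k+1)$-inversion containing $\{s,t\}$ lies in $R$, and $V$ consists of the $k$-inversions containing $\{s,t\}$. By Lemma~\ref{lem:sets}(3), the set $V$ is closed under predecessors. After commutations, $\rho$ therefore consists of an order on $V$ followed by an order $\rho'$ on $\Inv_k(w')$.

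Between $k$-inversions of $w'$, the permanent arrows for $w'$ are those for $w$, together with the translates of the arrows $Mt\to Ms$. The latter are respected by $\rho'$, since $Mst\in R$. So $\rho'$ is admissible for $w'$.

Conversely, the given order on $V$, followed by any admissible order for $w'$, is admissible for $w$. Indeed, no permanent arrow enters $V$, and each packet $P(Mst)$ remains antilexicographic: its members in $V$ come first, followed by $Mt$ and then $Ms$. All other packets are packets of $w'$. The induction hypothesis, applied to $\rho'$, now gives the greatest element.

Finally, the map $\theta$ of Remark~\ref{rmk:dual} preserves packets and their lexicographic orders, and reverses all permanent arrows. Applying $\theta$ and reversing the total order therefore gives an isomorphism
\[
B_w(n,k)^{\mathrm{op}}\cong B_{w^\dagger}(n,k)
\]
that complements reversal sets. This provides the least element.
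\end{proof}

\end{document}
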